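\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\rk}{\operatorname{rank}_2}

\begin{document}

\centerline{\textbf{ON THE 2-RANK OF THE INCLUSION MATRIX OF LINES}}
\centerline{\textbf{AND FLATS IN A BINARY PROJECTIVE SPACE}}
\bigskip
\centerline{\textbf{SUR LE 2-RANG DE LA MATRICE D'INCLUSION DES DROITES}}
\centerline{\textbf{DANS LES SOUS-ESPACES D'UN ESPACE PROJECTIF BINAIRE}}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Let $M_{r,s}(k)$ be the matrix recording which $r$-dimensional subspaces of $\F_2^k$ lie in which $s$-dimensional subspaces, $r<s$. Its rank over $\F_2$ is classical when $r=1$ or $s=k-1$, and its determination for $2\leqslant r<s\leqslant k-2$ is a long-standing problem. We give a closed formula for $r=2$ and all $s,k$, hence also for $s=k-2$ and all $r,k$. One step of the proof adapts a substitution used by Ph\'uc and Sum \cite{ps} for the Peterson hit problem.

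\bigskip
\noindent{\bf R\'esum\'e.}
Soit $M_{r,s}(k)$ la matrice d'inclusion des sous-espaces de dimension $r$ de $\F_2^k$ dans ceux de dimension $s>r$. Son rang sur $\F_2$ est connu pour $r=1$ ou $s=k-1$, et sa d\'etermination pour $2\leqslant r<s\leqslant k-2$ est un probl\`eme ancien. Nous donnons une formule explicite pour $r=2$, donc aussi pour $s=k-2$. Une \'etape de la preuve adapte une substitution employ\'ee par Ph\'uc et Sum \cite{ps} pour le probl\`eme de Peterson.

%======================================
\section{Introduction}\label{s1}

Let $q$ be a power of a prime $p$ and let $1\leqslant r\leqslant s\leqslant k$. The {\it inclusion matrix} $M_{r,s}(k,q)$ has a row for each $r$-dimensional subspace $U$ of $\F_q^k$ and a column for each $s$-dimensional subspace $W$. The entry in position $(U,W)$ is $1$ if $U\subset W$ and $0$ otherwise.

The rank of this matrix was found by Kantor \cite{ka} in characteristic $0$ and by Frumkin and Yakir \cite{fy} in every characteristic other than $p$. For subsets in place of subspaces, Wilson \cite{wi} found the rank in all characteristics. What remains is the {\it $p$-rank problem}: to determine the rank of $M_{r,s}(k,q)$ over $\F_p$ (see Godsil \cite{go} and the survey of Sin \cite{si}).

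Hamada \cite{ha} solved this problem in 1968 for $r=1$, that is, for points against flats of the projective space. His result was refined by Bardoe and Sin \cite{bs}, who described the underlying modules, and by Chandler, Sin and Xiang \cite{csx}, who found the Smith normal form. Taking annihilators identifies the transpose of $M_{r,s}(k,q)$ with $M_{k-s,k-r}(k,q)$, so the case $s=k-1$ is known as well. To our knowledge, no formula has been given for any infinite family with $2\leqslant r<s\leqslant k-2$.

From now on $q=2$. We write $M_{r,s}(k)$ for $M_{r,s}(k,2)$ and $\rk$ for the rank over $\F_2$, and we agree that $\binom ab=0$ unless $0\leqslant b\leqslant a$. Hamada's formula then reads
\begin{equation}\label{ham}
\rk M_{1,s}(k)=\sum_{i\geqslant s}\binom ki ,
\end{equation}
the dimension of a Reed--Muller code. We solve the next case, that of lines against flats of any dimension. For $1\leqslant u\leqslant n/2$, put
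$$g(n,u)=\binom{n-1}{u-1}-\binom{n-1}{3u-n-2}.$$

\medskip\noindent
{\bf Main Theorem.} {\it For $2\leqslant s\leqslant k$, the rank of $M_{2,s}(k)$ over $\F_2$ is
$$\rho(k,s):=\sum_{i\geqslant s}\binom ki+\sum_{n=2}^k\ \sum_{u=1}^{\lfloor n/2\rfloor}\binom kn g(n,u)\sum_{i\geqslant s-u}\binom{k-n}i .$$}

By duality, $\rk M_{r,k-2}(k)=\rho(k,k-r)$. In particular, all the binary ranks with $k\leqslant 6$ are determined. The first values of $\rho(k,s)$ are the following.

\medskip
\centerline{\begin{tabular}{c|cccccc}
 &$s=2$&$s=3$&$s=4$&$s=5$&$s=6$&$s=7$\cr
\hline
$k=5$&155&76&16&1&&\cr
$k=6$&651&421&147&22&1&\cr
$k=7$&2667&2052&1009&260&29&1\cr
$k=8$&10795&9248&5763&2179&429&37\cr
\end{tabular}}
\medskip

We do not solve the $p$-rank problem for $q>2$, nor for $q=2$ and $3\leqslant r<s\leqslant k-3$. In the latter range we obtain only the asymptotic value of the rank when $r$ and $k-s$ are fixed (Proposition \ref{allr}).

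The method has a parallel in the work of Ph\'uc and Sum \cite{ps} on the generators of $\F_2[x_1,\ldots,x_k]$ over the Steenrod algebra. They filter by weight and write down explicit families in the successive quotients. They prove these families independent by substitutions which eliminate one variable, and they add up the resulting lower bounds. Their first quotient has dimension $\sum_{t=1}^d\binom kt$, which is one less than \eqref{ham} for $s=k-d$. We apply a similar scheme to the span of the columns of $M_{2,s}(k)$, for all $s$ at once, using the simplest of their substitutions in Lemma \ref{aux}. In our setting the lower bounds add up to the dimension of the ambient space, so that each of them is an equality.

That dimension is $(2^k+1)(2^{k-1}+1)/3$. The same number is the universal embedding dimension of the binary symplectic dual polar space, determined by Li \cite{li} and by Blokhuis and Brouwer \cite{bb}. Their proofs also rest on a filtration and on a count which matches this total. We do not use their results.

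Section \ref{s2} expresses the rank as the dimension of a space of polynomial functions and introduces the weight. Section \ref{s3} contains the proof of Main Theorem and some consequences.

%====================================
\section{Preliminaries}\label{s2}

Put $V=\F_2^k$ and $\mathbb N_k=\{1,\ldots,k\}$.

\begin{defn}
For $r\geqslant1$ and $c\geqslant -1$, let $C_k^r(c)$ be the space of functions $V^r\to\F_2$ spanned by the characteristic functions of the sets $W^r$, where $W$ is a subspace of $V$ of codimension at most $c$. Thus $C_k^r(-1)=0$.
\end{defn}

\begin{lem}\label{rank}
If $r\leqslant s\leqslant k$, then $\rk M_{r,s}(k)=\dim C_k^r(k-s)$.
\end{lem}

\begin{proof}
An $r$-tuple lies in $W^r$ exactly when its span lies in $W$. So $\dim C_k^r(k-s)$ is the rank of the inclusion matrix whose rows are all $U$ with $\dim U\leqslant r$ and whose columns are all $W$ with $\dim W\geqslant s$.

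If $U\subset W$ and $\dim U\leqslant d\leqslant\dim W$, the number of $d$-dimensional subspaces between $U$ and $W$ is a Gaussian binomial coefficient evaluated at $2$, hence odd. If $U\not\subset W$, there is no such subspace. Therefore the column of $W$ is the sum of the columns of its $s$-dimensional subspaces, and the row of $U$ is the sum of the rows of the $r$-dimensional subspaces containing it. Hence this matrix has the same rank as its submatrix $M_{r,s}(k)$.
\end{proof}

\begin{nota}
Let $R_k$ be the algebra of functions $V\times V\to\F_2$, that is,
$$R_k=\F_2[x_1,\ldots,x_k,y_1,\ldots,y_k]/(x_i^2+x_i,\ y_i^2+y_i:\ i\in\mathbb N_k).$$
For $A\subset\mathbb N_k$ put $x_A=\prod_{i\in A}x_i$ and $y_A=\prod_{i\in A}y_i$. The monomials $x_Ay_B$ form a basis of $R_k$. We write $\chi_W$ for the characteristic function of $W\times W$, and $C_k(c)$ for $C_k^2(c)$.

Let $D_k\subset R_k$ consist of the functions whose value at $(x,y)$ depends only on the span of $x$ and $y$. These are the functions invariant under the group $GL_2(\F_2)$, which permutes the three vectors $x,y,x+y$. Counting the subspaces of dimension at most $2$ gives
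\begin{equation}\label{total}
\dim D_k=2^k+\frac{(2^k-1)(2^k-2)}6=\frac{4^k+3\cdot2^k+2}6 .
\end{equation}
The functions $\chi_U$ with $\dim U\leqslant2$ form a basis of $D_k$, because the inclusion matrix of these subspaces is unitriangular when they are ordered by dimension.
\end{nota}

\begin{defn}
The {\it weight} of the monomial $x_Ay_B$ is $|B|$. Let $R_k(c)$ be the span of the monomials of weight at most $c$. For $f\in R_k(c)$, let $[f]_c$ be the sum of the terms of $f$ of weight exactly $c$. The map $f\mapsto[f]_c$ is linear on $R_k(c)$, with kernel $R_k(c-1)$.
\end{defn}

\begin{lem}\label{filt}
We have $C_k(c)\subset D_k\cap R_k(c)$ and $C_k(c)\,C_k(c')\subset C_k(c+c')$ for $c,c'\geqslant 0$.
\end{lem}

\begin{proof}
Clearly $\chi_W\in D_k$. If $W$ is the common kernel of linear forms $\lambda_1,\ldots,\lambda_c$, then $\chi_W=\prod_{j}(1+\lambda_j(x))(1+\lambda_j(y))\in R_k(c)$. The second inclusion follows from $\chi_W\chi_{W'}=\chi_{W\cap W'}$.
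\end{proof}

\begin{nota}
For a finite set $S$, let $\Lambda_S=\F_2[e_i:i\in S]/(e_i^2:i\in S)$. It has the basis $e_A=\prod_{i\in A}e_i$, $A\subset S$. For $B\subset S$ put $\ell_B=\sum_{i\in B}e_i$, so that $\ell_B^2=0$.

For $i\in S$, let $p_i:\Lambda_S\to\Lambda_{S\setminus\{i\}}$ be the algebra homomorphism which sends $e_i$ to $0$ and fixes the other variables. It corresponds to the substitution $p_{(i;\emptyset)}$ of \cite{ps}.
\end{nota}

%====================================
\section{Proof of Main Theorem}\label{s3}

We begin by constructing elements of $C_k(c)$. For $B\subset\mathbb N_k$ with $|B|\geqslant2$, put
\begin{equation}\label{sigma}
\sigma_B=x_B+y_B+\prod_{i\in B}(x_i+y_i)=\sum_{\emptyset\ne A\subsetneq B}x_Ay_{B\setminus A}.
\end{equation}

\begin{lem}\label{block}
We have $\sigma_B\in C_k(|B|-1)$ and $[\sigma_B]_{|B|-1}=\sum_{i\in B}x_iy_{B\setminus\{i\}}$.
\end{lem}

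\begin{proof}
The second assertion is read off from \eqref{sigma}. For the first, note that $\sigma_B$ is pulled back along the projection $V\to\F_2^B$, and that taking preimages under this projection preserves codimension. So we may assume $B=\mathbb N_k$.

The function $\sigma_B$ is symmetric in $x,y,x+y$, so it lies in $D_k$. Write $\sigma_B=\sum_{\dim U\leqslant2}\gamma_U\chi_U$ with $\gamma_U\in\F_2$. Since $\sigma_B(0,y)=0$ for all $y$, we have in $\F_2$
$$0=\sum_{y\in V}\sigma_B(0,y)=\sum_U\gamma_U|U|=\gamma_{\{0\}}.$$
Hence only non-zero subspaces occur, and these have codimension at most $k-1$.
\end{proof}

\begin{defn}
Let $\Pi(S,u)$ be the set of partitions of $S$ into $u$ blocks, each having at least two elements. For $\pi\in\Pi(S,u)$ put $\ell_\pi=\prod_{B\in\pi}\ell_B$, and let $G(S,u)\subset\Lambda_S$ be the span of these products. For disjoint subsets $S,T$ of $\mathbb N_k$ and $\pi\in\Pi(S,u)$, put
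$$\phi_{(T;\pi)}=\prod_{i\in T}(1+x_i)(1+y_i)\prod_{B\in\pi}\sigma_B .$$
We allow the empty partition of the empty set. Thus $G(\emptyset,0)=\F_2$, and we set $g(0,0)=1$.
\end{defn}

The terms of highest weight of the $\phi_{(T;\pi)}$ will be identified with the $\ell_\pi$. To bound $\dim G(S,u)$ we use an auxiliary family of spaces.

\begin{defn}
For $v\geqslant0$ and $w\geqslant-1$, let $H(S,v,w)\subset\Lambda_S$ be the span of the products $\ell_{B_1}\cdots\ell_{B_v}$, where $B_1,\ldots,B_v$ are pairwise disjoint subsets of $S$ with one or two elements, at most $w$ of them having one element. In particular, $H(S,v,-1)=0$.
\end{defn}

These spaces are the terms of James's Specht filtration for two-part partitions \cite[\S17]{ja}, so the next bound is classical. We include a proof by substitution.

\begin{lem}\label{aux}
If $|S|=m$, then $\dim H(S,v,w)\geqslant\binom mv-\binom m{v-w-1}$.
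\end{lem}

\begin{proof}
If $w=-1$, both sides are $0$. If $w\geqslant0$ and $v=0$, both sides are $1$. If $m=0$ and $v>0$, the right side is at most $0$. So let $m,v\geqslant1$ and $w\geqslant0$, and argue by induction on $m$. Choose $i\in S$ and put $S'=S\setminus\{i\}$.

The kernel of $p_i$ on $H(S,v,w)$ contains $e_iH(S',v-1,w-1)$, and multiplication by $e_i$ is injective on $\Lambda_{S'}$. The image of $H(S,v,w)$ under $p_i$ contains $H(S',v,w+1)$. Indeed, a generator of the latter space with at most $w$ one-element sets is its own image. A generator with $w+1$ of them has a factor $e_j$, and it is the image of the product obtained on replacing $e_j$ by $e_j+e_i$. By the inductive hypothesis,
$$\dim H(S,v,w)\geqslant\binom{m-1}{v-1}-\binom{m-1}{v-w-1}+\binom{m-1}{v}-\binom{m-1}{v-w-2},$$
and Pascal's rule completes the proof.
\end{proof}

\begin{prop}\label{part}
If $|S|=n$ and $1\leqslant u\leqslant n/2$, then $\dim G(S,u)\geqslant g(n,u)$.
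\end{prop}

\begin{proof}
Choose $i\in S$, and put $S'=S\setminus\{i\}$ and $w=n-2u$. Multiplication by $\ell_S$ is injective on $\Lambda_{S'}$, since $h$ is the coefficient of $e_i$ in $\ell_Sh$. By Lemma \ref{aux}, $\dim H(S',u-1,w)\geqslant g(n,u)$. So it suffices to show that
$$\ell_S\,H(S',u-1,w)\subset G(S,u).$$

Let $h=\ell_{B_1}\cdots\ell_{B_{u-1}}$ be a generator of $H(S',u-1,w)$, and let $a\leqslant w$ be the number of its one-element sets. It involves $2(u-1)-a$ indices, so it leaves $w+a+2\geqslant2a+2$ indices of $S$ unused. To each one-element set $\{j\}$ assign two unused indices $j',j''$, all these $2a$ indices being distinct, and write
$$e_j=\ell_{\{j,j',j''\}}+\ell_{\{j',j''\}}.$$
After expansion, $h$ is a sum of products $\ell_{A_1}\cdots\ell_{A_{u-1}}$ in which the $A_t$ are pairwise disjoint and have two or three elements. In each product, the complement $A_u$ of $A_1\cup\ldots\cup A_{u-1}$ in $S$ contains the unused indices that were not assigned. There are at least two of these, so $\{A_1,\ldots,A_u\}\in\Pi(S,u)$. Since $\ell_S=\sum_{t=1}^u\ell_{A_t}$ and $\ell_{A_t}^2=0$, we get
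$$\ell_S\,\ell_{A_1}\cdots\ell_{A_{u-1}}=\ell_{A_1}\cdots\ell_{A_u}\in G(S,u).$$
Hence $\ell_Sh\in G(S,u)$.
\end{proof}

Set $\mathcal I_k=\{(0,0)\}\cup\{(n,u):2\leqslant2u\leqslant n\leqslant k\}$ and
$$b(k,c)=\sum_{(n,u)\in\mathcal I_k}\binom kn\binom{k-n}{c-n+u}g(n,u).$$

\begin{prop}\label{lower}
For $0\leqslant c\leqslant k$, the image of $C_k(c)$ under $f\mapsto[f]_c$ has dimension at least $b(k,c)$.
\end{prop}

\begin{proof}
For disjoint $S,T\subset\mathbb N_k$, define a linear map $\theta_{S,T}:\Lambda_S\to R_k$ by
$$\theta_{S,T}(e_A)=x_Ay_{S\setminus A}\prod_{i\in T}(1+x_i)y_i .$$
The four functions $1,\ x_i,\ y_i,\ (1+x_i)y_i$ form a basis of the functions of $(x_i,y_i)$. The products obtained by choosing one of them for each $i$ therefore form a basis of $R_k$. Each such product is $\theta_{S,T}(e_A)$ for exactly one triple $(S,T,A)$. Hence the maps $\theta_{S,T}$ are injective, and the sum of their images is direct.

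Let $\pi\in\Pi(S,u)$ and suppose $|T|+|S|-u=c$. The function $(1+x_i)(1+y_i)$ is $\chi_W$ for a coordinate hyperplane $W$. By Lemmas \ref{filt} and \ref{block}, $\phi_{(T;\pi)}\in C_k(c)$. Its factors involve disjoint sets of variables, so
$$[\phi_{(T;\pi)}]_c=\prod_{i\in T}(1+x_i)y_i\prod_{B\in\pi}\Big(\sum_{i\in B}x_iy_{B\setminus\{i\}}\Big)=\theta_{S,T}(\ell_\pi).$$
Thus the image of $C_k(c)$ contains the direct sum of the spaces $\theta_{S,T}(G(S,u))$, taken over the pairs $(S,T)$ for which $u=|T|+|S|-c$ satisfies $(|S|,u)\in\mathcal I_k$. A given $(n,u)\in\mathcal I_k$ arises from $\binom kn\binom{k-n}{c-n+u}$ pairs. Now apply Proposition \ref{part}.
\end{proof}

\begin{lem}\label{count}
$\sum_{c=0}^kb(k,c)=\dim D_k$.
\end{lem}

\begin{proof}
Let $n\geqslant1$ and $m=n-1$. With $v=u-1$, we have $g(n,u)=\binom mv-\binom m{3v-m}$, and the condition $1\leqslant u\leqslant n/2$ becomes $0\leqslant v<m/2$. The non-negative values of $3v-m$ are exactly the integers $t$ with $0\leqslant t<m/2$ and $3\mid t+m$. The involution $t\mapsto m-t$ preserves the condition $3\mid t+m$, and its fixed point, if there is one, satisfies this condition. Hence
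$$\sum_{u=1}^{\lfloor n/2\rfloor}g(n,u)=\sum_{t<m/2,\ 3\nmid t+m}\binom mt=\frac12\sum_{3\nmid t+m}\binom mt .$$
Summing over the complex cube roots of unity $\zeta$, we find
$$\sum_{3\mid t+m}\binom mt=\frac13\sum_\zeta\zeta^m(1+\zeta)^m=\frac{2^m+2(-1)^m}3 .$$
It follows that $\sum_ug(n,u)=(2^{n-1}+(-1)^n)/3$.

For $(n,u)\in\mathcal I_k$, the number $c-n+u$ takes all the values $0,\ldots,k-n$ as $c$ runs from $0$ to $k$. Therefore
\begin{align*}
\sum_{c=0}^kb(k,c)&=2^k+\sum_{n=1}^k\binom kn2^{k-n}\,\frac{2^{n-1}+(-1)^n}3\\
&=2^k+\frac{4^k-2^k}6+\frac{1-2^k}3=\frac{4^k+3\cdot2^k+2}6 .
\end{align*}
By \eqref{total}, this is $\dim D_k$.
\end{proof}

We can now describe the spaces $C_k(c)$ by a bound on the degree, as Reed--Muller codes are described in the case of points.

\begin{thm}\label{rm}
For $0\leqslant c\leqslant k$, we have $C_k(c)=D_k\cap R_k(c)$, and this space has dimension $\sum_{j=0}^cb(k,j)$.
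\end{thm}

\begin{proof}
By Lemma \ref{filt}, $C_k(j-1)\subset C_k(j)\cap R_k(j-1)$. So Proposition \ref{lower} gives
\begin{equation}\label{ineq}
\dim\frac{C_k(j)}{C_k(j-1)}\geqslant\dim\frac{C_k(j)}{C_k(j)\cap R_k(j-1)}\geqslant b(k,j),\qquad0\leqslant j\leqslant k .
\end{equation}
Adding these inequalities and using Lemma \ref{count}, we obtain $\dim C_k(k)\geqslant\dim D_k$. But $C_k(k)\subset D_k$. Hence $C_k(k)=D_k$, and equality holds throughout \eqref{ineq}. This proves the dimension formula, and it shows that $C_k(j)\cap R_k(j-1)=C_k(j-1)$. The equality $C_k(c)=D_k\cap R_k(c)$ now follows by descending induction on $c$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
By Lemma \ref{rank} and Theorem \ref{rm},
$$\rk M_{2,s}(k)=\sum_{(n,u)\in\mathcal I_k}\binom kng(n,u)\sum_{j\leqslant k-s-n+u}\binom{k-n}j .$$
On putting $i=k-n-j$, the inner sum becomes $\sum_{i\geqslant s-u}\binom{k-n}i$. The pair $(0,0)$ gives the first sum in $\rho(k,s)$, and the other pairs give the second.
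\end{proof}

For lines against planes, the formula simplifies.

\begin{corl}
For $k\geqslant3$,
$$\rk M_{2,3}(k)=(2^k-1)\Big(\frac{2^{k-1}-1}3-k+1\Big)+2\binom k2+2\binom k3+\binom k4 .$$
\end{corl}

\begin{proof}
Since $M_{2,2}(k)$ is an identity matrix, $\rho(k,2)=(2^k-1)(2^{k-1}-1)/3$. We have $g(n,1)=1$ for $n\geqslant2$, $g(4,2)=2$, and $g(n,2)=n-1$ for $n\geqslant5$. Hence
\begin{align*}
\rho(k,2)-\rho(k,3)&=\binom k2+\sum_{n\geqslant2}\binom kn(k-n)+\sum_{n\geqslant4}\binom kn(n-1)-\binom k4\\
&=(k-1)(2^k-1-k)-2\binom k3-\binom k4 ,
\end{align*}
and the formula follows.
\end{proof}

When $s=k-1$, only the pair $(n,u)=(2,1)$ contributes to the second sum in $\rho(k,s)$. We recover the dual form of the case $s=k-2$ of \eqref{ham}.

\begin{corl}[See Hamada \cite{ha}]
For $k\geqslant3$, $\rk M_{2,k-1}(k)=1+k+\binom k2$.
\end{corl}

For arbitrary $r$, a triangular change of generators among the hyperplanes, of the kind used in \cite{ps}, gives the leading term of the rank in fixed codimension.

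\begin{prop}\label{allr}
Fix $r,c\geqslant1$. For $k\geqslant r+c$, $\rk M_{r,k-c}(k)$ is a polynomial in $k$ of degree $rc$, with leading coefficient $\prod_{i=1}^r\prod_{j=1}^c(i+j-1)^{-1}$.
\end{prop}

\begin{proof}
Regard an element of $V^r$ as a matrix with rows $z_1,\ldots,z_k\in\F_2^r$. Let $\delta:\F_2^r\to\F_2$ be the characteristic function of $0$. It is a polynomial of degree $r$ whose top term is the product of the coordinates. The space $C_k^r(c)$ is spanned by the products of $c$ functions $h_I=\delta(\sum_{i\in I}z_i)$, $I\subset\mathbb N_k$. By triangularity, it is also spanned by the products of $c$ functions $\psi_J=\sum_{I\subset J}h_I$.

Now $\psi_J$ is the iterated difference of $\delta$ at $0$ in the directions $z_i$, $i\in J$. So it vanishes for $|J|>r$, and for $|J|=r$ it is the permanent, hence the determinant, of these rows.

For $S\subset\mathbb N_k$, let $E_S$ be the space of functions which depend only on the rows indexed by $S$ and vanish when one of these rows is zero. The space of all functions on $V^r$ is $\bigoplus_SE_S$, and $\psi_{J_1}\cdots\psi_{J_c}\in E_{J_1\cup\ldots\cup J_c}$. The products with $J_1\cup\ldots\cup J_c=S$ span a space whose dimension $a_m$ depends only on $m=|S|$, $r$ and $c$. By Lemma \ref{rank},
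$$\rk M_{r,k-c}(k)=\sum_{m=0}^{rc}a_m\binom km .$$

For $m=rc$, the non-zero products are those of $c$ determinants on disjoint sets of rows. These multilinear functions are the polytabloids of the rectangular shape with $r$ rows and $c$ columns. They span the Specht module of that shape, whose dimension over any field is given by the hook formula (see \cite[\S\S8, 20]{ja}). Thus $a_{rc}=(rc)!/\prod_{i,j}(i+j-1)$, as required.
\end{proof}

\end{document}
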